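# Partial least squares under arbitrary unknown temporal dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Singer, Krivobokova, Munk and de Groot proved that early-stopped partial least squares (PLS) converges in a latent variable model when a ratio $\rho$ of norms of the temporal covariance tends to zero. That condition fails for integrated processes. We sharpen their bound, by a factor equal to the number $k$ of covariates when the factors are strong, and then remove the condition on $\rho$. With strong factors, uncorrected PLS with a data-driven stopping rule is consistent as $n,k\to\infty$, uniformly over all temporal covariances. A weighted average of the PLS iterates has excess risk $O_P(k^{-1/2}+n^{-1})$, and we prove that this rate is minimax.

## 1. Setting and previous results

We use the model of [1]:
$$X=VZ,\qquad Z=NP^\top+F,\qquad y=V(Nq+\eta f).\tag{1}$$
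Here $N\in\mathbb R^{n\times l}$, $F\in\mathbb R^{n\times k}$ and $f\in\mathbb R^n$ are independent, each with i.i.d. centred entries of variance one. The entries of $N$ and $F$ have fourth moments at most $m_4$, where $m_4\ge3$. The matrix $P\in\mathbb R^{k\times l}$ has rank $l$, $V$ is symmetric, and $W=V^2$ is positive definite. We have rescaled $X$ so that the parameter $\eta_1>0$ of [1] equals one.

Write $\|\cdot\|$ for Euclidean and operator norms and $\|\cdot\|_F$ for the Frobenius norm. Put
$$\Sigma=PP^\top+I,\quad \beta=\Sigma^{-1}Pq,\quad \sigma^2=\|q\|^2+\eta^2,\quad s=\lambda_{\min}(P^\top P),\quad \rho=\frac{\|W\|_F}{\operatorname{tr}W}.$$
The factors are *strong* if $l$ is fixed and all eigenvalues of $P^\top P$ have order $k$. Our loss is
$$\mathcal R(x)=\|\Sigma^{1/2}(x-\beta)\|^2\ \ge\ \|x-\beta\|^2 .$$
It is the excess prediction error on an independent copy of the series, divided by $\operatorname{tr}W$. Expanding the square gives
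$$\mathcal R(x)=\mathcal L(x)-\min\mathcal L\le\mathcal L(x),\qquad \mathcal L(x)=\|x\|^2+\|P^\top x-q\|^2.\tag{2}$$

**The theorem to be improved.** Theorem 2 of [1] gives $\|\hat\beta-\beta\|\le\rho\{c_1(\nu)+\rho c_2(\nu)\}$ with probability $1-\nu$, by way of a bound on $\mathcal R$. Its stopping rule depends on $V,P,q,\eta$. For Gaussian entries and $k>l$, its constants satisfy $c_1(\nu)^2\gtrsim\sigma^2\operatorname{tr}\Sigma/\nu$, and its hypotheses require $\rho\operatorname{tr}\Sigma\to0$.

For integrated processes $\rho$ stays bounded away from zero [1, Theorem 5]. The remedy in [1, Theorem 6] requires an estimator satisfying $\|V\hat V^{-2}V-I\|\to0$.

**Later work.**

* The kernel PLS bounds of [2] also require the sample covariance to concentrate. The analyses of PLS and conjugate gradients in [3–6] concern independent observations or a fixed known operator.
* Nakakita and Imaizumi [7] observed that the minimum-norm interpolator removes separable temporal dependence when $k\gg n$. With Gaussian data and strong factors, their bound has order $1/n+n/k$ for every $V$. It gives no consistency when $n\gtrsim k$, which is the regime of [1].
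* Exact asymptotic risks of ridge regression with correlated samples are given in [8, 9] for proportional $n$ and $k$.

To my knowledge, neither consistency uniformly in $V$ for $n\gtrsim k$ nor the minimax rate for unknown $V$ was previously known.

## 2. Results

Let $A=X^\top X$, $b=X^\top y$ and $\mathcal K_j=\operatorname{span}(b,Ab,\dots,A^{j-1}b)$. The ordinary PLS iterate $x_j$ minimises $\|y-Xx\|$ over $\mathcal K_j$, with $x_0=0$. Let $r_j=b-Ax_j$, and let $\bar m$ be the first index with $r_{\bar m}=0$.

For $j\le\bar m$, let $t_j$ be the sum of the reciprocals of the eigenvalues of $A$ compressed to $\mathcal K_j$, with $t_0=0$. For $j<\bar m$, put $\delta_j^{-2}=\sum_{i\le j}\|r_i\|^{-2}$.

**Stopping at level $\lambda>0$.** Let $m=\max\{j\le\bar m:t_j\le1/\lambda\}$. If $m=\bar m$, set $J=m$. Otherwise draw $J$ with
$$\mathbb P(J=j\mid X,y)=\delta_m^2/\|r_j\|^2,\qquad 0\le j\le m .$$
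The estimator $x_J$ is an ordinary, uncorrected PLS iterate. By convexity, all upper bounds for $x_J$ also hold for the nonrandomised average $\bar x=\mathbb E_Jx_J$. Whenever a level specified below is zero or undefined, the estimators are set to zero.

### A sharper form of the original bound

**Theorem 1.** Let $\gamma=\operatorname{tr}\Sigma/(1+s)$. Stop at level $\lambda=\lambda_l(A)/(5l)$, where $\lambda_l$ denotes the $l$-th largest eigenvalue. There is an event $\Omega$ with $\mathbb P(\Omega^c)\le C\gamma^2\rho^2$ such that
$$\mathbb E[\mathcal R(x_J)1_\Omega]\le C\sigma^2\gamma\rho^2,\qquad \mathbb E[\|x_J-\beta\|^21_\Omega]\le \frac{C\sigma^2\gamma\rho^2}{1+s}.$$
The constant $C$ depends only on $l$, $m_4$ and an upper bound for $\|\Sigma\|/(1+s)$.

For fixed $k$ and $P$, this recovers the rate of [1, Theorem 2] with a rule that needs only $l$. In both the risk bound and the smallness condition, $\operatorname{tr}\Sigma$ is replaced by $\operatorname{tr}\Sigma/(1+s)$. For strong factors, "risk $k\rho^2$ if $k\rho\to0$" becomes "risk $\rho^2$ if $\rho\to0$".

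### No condition on the dependence

Put $d=\min(\sqrt k,n/5)$ and define $\hat\lambda$ by
$$\operatorname{tr}A(A+\hat\lambda)^{-1}=d.$$
This level involves no unknown quantity.

We also define a *shrunken PLS estimator* $\tilde x$. Let $\tilde x_j$ minimise $\|y-Xx\|^2+\hat\lambda\|x\|^2$ over $\mathcal K_j$, and let $\tilde x$ be the first $\tilde x_j$ satisfying
$$\|b-(A+\hat\lambda)\tilde x_j\|\le\hat\lambda\|\tilde x_j\|/d.\tag{3}$$
The left side vanishes at $j=\bar m$, so $\tilde x$ exists. It is ridge regression on the usual PLS components. It is also a convex combination of ordinary PLS iterates (see the remark in Section 3).

**Theorem 2.** Let $\kappa=\max(1,k/s)$ and assume $d\ge2\kappa$. For every $V$ there is an event $\Omega$ with $\mathbb P(\Omega^c)\le C/d$ such that the following hold.

(a) Ordinary PLS stopped at level $\hat\lambda$ satisfies
$$\mathbb E[\mathcal R(x_J)1_\Omega]\le \frac{C\sigma^2}{\log(d/\kappa)}.$$

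(b) Shrunken PLS satisfies
$$\mathbb E[\mathcal R(\tilde x)1_\Omega]\le C\sigma^2\Big\{\min\Big(\rho^2,\frac1d\Big)+\frac{\kappa^2}{d^2}\Big\}.$$

The constant $C$ depends only on $l$ and $m_4$.

For bounded $\sigma$, both estimators are therefore consistent uniformly in $V$ whenever $d/\kappa\to\infty$. This covers integrated processes of any order. When $n\ge k$, the condition is just $k\to\infty$ and $s/\sqrt k\to\infty$. For strong factors, since $\rho^2\ge1/n$, part (b) gives
$$\mathcal R(\tilde x)=O_P\big(\min\{\rho^2+k^{-1},\ k^{-1/2}+n^{-1}\}\big)\tag{4}$$
as $n,k\to\infty$ at arbitrary relative speeds.

### Optimality

**Theorem 3.** There are absolute constants $c,C_0,k_0>0$ with the following property. Take Gaussian entries, $l=1$, $\eta=1$, $k\ge k_0$ and any $n\ge1$. Every possibly randomised estimator $\hat x(X,y)$ satisfies
$$\sup\ \mathbb P\big\{\mathcal R(\hat x)\ge c(k^{-1/2}+n^{-1})\big\}\ge c,$$
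where the supremum is over all $V$, all $P$ with $k/2\le\|P\|^2\le2k$, and all $|q|\le C_0$.

Together with (4), this shows that **the minimax rate in probability under unknown dependence is $k^{-1/2}+n^{-1}$**. In particular, for fixed $k\ge k_0$ no estimator is uniformly consistent, however long the series. I do not claim that the logarithmic rate in Theorem 2(a) is sharp for unshrunken PLS.

## 3. A deterministic lemma

Let $\Pi_{\le u}$ and $\Pi_{>u}$ denote spectral projectors of $A$, and let $x^\lambda=(A+\lambda)^{-1}b$. The proof below uses the orthogonal-polynomial method of Nemirovskii [10] and Hanke [11]. The quantities $\delta_j$ appear in [11, 2], and related exponential bounds appear in [6]. Randomising $J$ gives control of the residual in every direction at once.

**Lemma 4.** Fix the data and a level $\lambda>0$. Put $\delta=\delta_m$ if $m<\bar m$, and $\delta=0$ otherwise.

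(i) $\mathbb E_Jr_Jr_J^\top\preceq\delta^2I$ and $\|b-A\bar x\|=\delta$.

(ii) $\mathbb E_J\|x_J-\bar x\|^2\le\delta^2/\lambda^2$ and $\|\Pi_{\le\lambda}\bar x\|\le\|\Pi_{\le\lambda}b\|/\lambda$.

(iii) $\delta\le\|Q(A)b\|$ for every polynomial $Q$ of degree at most $m$ with $Q(0)=1$. Also $\delta^2\le3\|\Pi_{\le3(m+1)\lambda/2}\,b\|^2$.

(iv) $\delta^2/\lambda^2+\mathbb E_J\|x_J\|^2\le C\|x^\lambda\|^2$, with $C$ absolute.

*Proof.* PLS is the conjugate gradient method for $Ax=b$, and we use the following standard facts [11].

* The residuals $r_j$ are mutually orthogonal.
* $r_j=R_j(A)b$, where $R_j(z)=\prod_{i\le j}(1-z/\theta_{ij})$, all $\theta_{ij}>0$, and $t_j=\sum_i\theta_{ij}^{-1}$.
* The $R_j$ are orthogonal polynomials for the spectral measure $\mu$ of $A$ at $b$, which has $\bar m$ atoms.
* $x_j=p_j(A)b$, where $p_j(z)=(1-R_j(z))/z$.
* $x_{j+1}-x_j$ is a positive multiple of $\bar r_j:=\delta_j^2\sum_{i\le j}r_i/\|r_i\|^2$.

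Evaluating the polynomials in the last fact at zero identifies the multiple:
$$x_{j+1}-x_j=(t_{j+1}-t_j)\bar r_j.\tag{5}$$

For $j\le m$ all roots of $R_j$ are at least $\lambda$, so $0\le p_j\le t_j\le1/\lambda$ on $[0,\lambda]$. This proves the second part of (ii). The rest of (i)–(iii) is trivial if $m=\bar m$, so suppose $m<\bar m$.

Part (i) follows from orthogonality and $b-A\bar x=\bar r_m$.

For $i\le j$ we have $\langle\bar r_i,\bar r_j\rangle=\delta_j^2$. Hence (5) gives
$$\|x_m-x_J\|^2\le\sum_{j=J}^{m-1}\delta_j^2(t_{j+1}^2-t_j^2).$$
Since $\mathbb P_J(J\le j)=\delta^2/\delta_j^2$, the expectation of the right side is $\delta^2t_m^2\le\delta^2/\lambda^2$. The mean $\bar x$ minimises expected squared distance, so (ii) follows.

A polynomial $Q$ as in (iii) equals $\sum_{j\le m}c_jR_j$ with $\sum c_j=1$. By Cauchy–Schwarz, $\|Q(A)b\|^2=\sum c_j^2\|r_j\|^2\ge\delta^2$.

Now let $\theta$ be the smallest root of $R_{m+1}$ and take $Q=R_{m+1}/(1-z/\theta)$. Orthogonality gives $\int Q^2(1-z/\theta)\,d\mu=0$. Therefore
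$$\delta^2\le\int Q^2d\mu=3\int Q^2\Big(1-\frac{2z}{3\theta}\Big)d\mu\le3\int_{[0,3\theta/2]}e^{-t_{m+1}z/2}\,d\mu.\tag{6}$$
In the last step we dropped the negative part of the integrand, and used $(1-u)^2\le e^{-u/2}$ and $1-2u/3\le e^{-u/2}$ on $[0,3/2]$. As $1/\lambda<t_{m+1}\le(m+1)/\theta$, this proves (iii).

Inequality (6) also gives $\delta/\lambda\le\sqrt3\,\|e^{-A/(4\lambda)}(I+A/\lambda)x^\lambda\|\le4\|x^\lambda\|$. Finally, in all cases, (i) and (ii) give
$$\|\Pi_{\le\lambda}\bar x\|\le2\|x^\lambda\|,\qquad\|\Pi_{>\lambda}\bar x\|\le2\|x^\lambda\|+\delta/\lambda.$$
Together with the variance bound in (ii), these prove (iv). ∎

*Remark (not used below).* Write $\tilde x_j=\sum_{i\le j}c_ix_i$ with $\sum c_i=1$. The conjugate gradient residuals for $A+\hat\lambda$ are the positive multiples $r_i/R_i(-\hat\lambda)$ of the $r_i$. By (5) applied to $A+\hat\lambda$, we get $\langle\tilde x_j,r_i\rangle>0$ for $i<j$. The normal equations give $c_i\|r_i\|^2=\hat\lambda\langle\tilde x_j,r_i\rangle$ for $i<j$, and $c_j\langle x_j,r_{j-1}\rangle=\langle\tilde x_j,r_{j-1}\rangle$. Hence all $c_i$ are positive.

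## 4. Proof of Theorem 1

We use three elementary moment bounds, obtained by expanding the squares. Let $Q$ be a symmetric matrix and $L$ any matrix. If $\varepsilon$ has independent standardised entries with fourth moments at most $m_4$, then
$$\operatorname{Var}(\varepsilon^\top Q\varepsilon)\le m_4\|Q\|_F^2,\qquad\mathbb E\|L\varepsilon\|^4\le m_4\|L\|_F^4.\tag{7}$$
If $(\alpha_t,\alpha_t')$ are i.i.d. centred pairs, then
$$\operatorname{Var}(\alpha^\top Q\alpha')\le\|Q\|_F^2\big(\mathbb E\alpha_1^2\alpha_1'^2+2\,\mathbb E\alpha_1^2\,\mathbb E\alpha_1'^2\big).\tag{8}$$

The estimator does not change when $V$ is rescaled, so assume $\operatorname{tr}W=1$. Put $s_+=1+s$ and $\xi=b-A\beta$. Then $\mathbb EA=\Sigma$ and $\mathbb E\xi=0$. Applying (7) and (8) entrywise gives, for every fixed $v$,
$$\mathbb E\|A-\Sigma\|_F^2\le C\rho^2(\operatorname{tr}\Sigma)^2,\quad\mathbb E\|(A-\Sigma)v\|^2\le C\rho^2\operatorname{tr}\Sigma\; v^\top\Sigma v,\quad\mathbb E\|\xi\|^2\le C\rho^2\sigma^2\operatorname{tr}\Sigma.$$
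Only two moments of $f$ are needed, since $f$ is independent of $Z$.

Let $\Omega=\{\|A-\Sigma\|\le s_+/2\}$. Then $\mathbb P(\Omega^c)\le C\gamma^2\rho^2$.

Write $\beta=\sum_{i\le l}\beta_ie_i$, where the $e_i$ are orthonormal eigenvectors of $\Sigma$ in the range of $P$, with eigenvalues $\tau_i\ge s_+$. Set
$$\Delta=\|\xi\|+\sum_{i\le l}|\beta_i|\,\|(A-\Sigma)e_i\|.$$
Since $\beta^\top\Sigma\beta\le\|q\|^2$, we have $\mathbb E\Delta^2\le C\rho^2\sigma^2\operatorname{tr}\Sigma$.

Work on $\Omega$. There $\|A\|\le Cs_+$, and Weyl's inequality gives $s_+/(10l)\le\lambda\le3s_+/(10l)$. The identity $(A-\tau_i)e_i=(A-\Sigma)e_i$ yields
$$\|\Pi_{\le s_+/2}\beta\|\le2\Delta/s_+,\qquad\|\Pi_{\le s_+/2}b\|\le2\Delta.\tag{9}$$

We claim that $\delta\le C\Delta$. If $m<l$, this follows from (9) and the second part of Lemma 4(iii). If $m\ge l$, use the first part with $Q(z)=\prod_{i\le l}(1-z/\tau_i)$. We have $\|Q(A)\|\le C$ and $\|Q(A)e_i\|\le C\|(A-\Sigma)e_i\|/s_+$, so $\|Q(A)b\|\le C\Delta$.

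By Lemma 4(ii) and (9), $\|\Pi_{\le\lambda}(\bar x-\beta)\|\le C\Delta/s_+$. Also
$$\|\Pi_{>\lambda}(\bar x-\beta)\|\le\|A(\bar x-\beta)\|/\lambda\le(\|\xi\|+\delta)/\lambda.$$
Adding the variance bound of Lemma 4(ii), we obtain
$$\mathbb E_J\|x_J-\beta\|^2\le C\Delta^2/s_+^2.\tag{10}$$

Next,
$$P^\top(x_J-\beta)=P^\top\Sigma^{-1}\{\xi-r_J-(A-\Sigma)(x_J-\beta)\},\qquad\|\Sigma^{-1}P\|_F^2\le l/s_+.$$
Lemma 4(i) and (10) now give $\mathbb E_J\|P^\top(x_J-\beta)\|^2\le C\Delta^2/s_+$. Since $\mathcal R(x)=\|x-\beta\|^2+\|P^\top(x-\beta)\|^2$, taking expectations proves both bounds. ∎

## 5. Proof of Theorem 2

The noise $F$ in the covariates effectively replaces $W$ by
$$a_\lambda=W(W+\lambda/k)^{-1},$$
whose eigenvalues are capped at one. This is a partial version of the implicit decorrelation of [7], and matrices of this form occur in the asymptotics of [8]. As in [12], we treat the factor directions and their complement separately.

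We may assume that $d$ exceeds any given constant, since otherwise $\Omega=\emptyset$ works. Note that $k\ge d^2$ and $s\ge k/\kappa\ge d$.

Let $U$ be a $k\times l$ matrix whose columns are an orthonormal basis of the range of $P$. Define
$$S=(P^\top P)^{-1},\quad B=PS,\quad G=ZB=N+FB,\quad\tilde F=Z(I-UU^\top)=F(I-UU^\top),$$
$$M_\lambda=(\tilde F\tilde F^\top+\lambda W^{-1})^{-1},\qquad D_\lambda=a_\lambda^{1/2}(\tilde F\tilde F^\top/k-I)a_\lambda^{1/2}.$$
Then $\|B\|^2=\|S\|=1/s$ and
$$M_\lambda=k^{-1}a_\lambda^{1/2}(I+D_\lambda)^{-1}a_\lambda^{1/2}.\tag{11}$$

Since $4d<n$, there are deterministic $\lambda_0<\lambda_1$ with $\operatorname{tr}a_{\lambda_0}=4d$ and $\operatorname{tr}a_{\lambda_1}=d/4$. Write $a_i=a_{\lambda_i}$ and $d_2=\operatorname{tr}a_0^2$. We claim that
$$d_2\le\min(4d,\,16d^2\rho^2).\tag{12}$$
The first bound holds because $a_0\preceq I$. For the second, let $w_t$ and $\alpha_t$ be the increasingly ordered eigenvalues of $W$ and $a_0$, each normalised to have sum one. The ratio $w_t/\alpha_t$ is nondecreasing, so $w_t-\alpha_t$ changes sign at most once, from negative to positive. The sum $w_t+\alpha_t$ is nondecreasing as well. Taking $c$ to be its value at the sign change,
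$$\sum_t(w_t^2-\alpha_t^2)=\sum_t(w_t-\alpha_t)(w_t+\alpha_t-c)\ge0,$$
which proves (12).

### Step 1. The good event

Let $\Omega$ be the event that

* (E1) $\|D_{\lambda_0}\|\le1/2$;
* (E2) $|\operatorname{tr}D_{\lambda_i}|\le\frac12\operatorname{tr}a_i$ for $i=0,1$;
* (E3) $G^\top a_1G\succeq(d/32)I$.

It depends only on $(N,F)$. We show that
$$\mathbb P(\Omega^c)\le C/d,\qquad\mathbb E\|D_{\lambda_0}\|_F\le C.\tag{13}$$

Fix $i\in\{0,1\}$ and $a=a_i$. Let $\xi_j$ be the $j$-th column of $a^{1/2}F$, and put $Y_j=(\xi_j\xi_j^\top-a)/k$ and $Y=\sum_{j\le k}Y_j$. Then $Y-D_{\lambda_i}$ is positive semidefinite with expected trace $l\operatorname{tr}a/k\le C/d$. By (7),
$$\mathbb E\|Y\|_F^2\le Cd^2/k\le C,\qquad\mathbb E(\operatorname{tr}Y)^2\le Cd/k.$$
This proves the second part of (13). It also shows that (E2) fails with probability at most $C/d$.

For (E1), write $Y^2=\sum_jY_j^2+Y'$, where $Y'=\sum_{j\ne j'}Y_jY_{j'}$. Cauchy–Schwarz and (7) give
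$$\mathbb EY_j^2\preceq k^{-2}\,\mathbb E\|\xi_j\|^2\xi_j\xi_j^\top\preceq Cd\,a/k^2.$$
The $Y_j$ are independent and centred, so
$$\mathbb E\|Y'\|_F^2\le2k^2\operatorname{tr}\big[(\mathbb EY_1^2)^2\big]\le Cd^3/k^2\le C/d.$$
Let $\omega=\max_j\|\xi_j\|^2/k$. Chebyshev's inequality, (7) and a union bound give $\mathbb P(\omega>0.01)\le Cd/k\le C/d$. Moreover $\sum_jY_j^2\preceq2\omega(a+Y)+(2/k)I$, whence
$$\|Y\|^2\le2\omega(1+\|Y\|)+2/k+\|Y'\|_F.$$
If $\omega$, $1/k$ and $\|Y'\|_F$ are all at most $0.01$, this forces $\|Y\|\le1/4$. Markov's inequality for $\operatorname{tr}(Y-D_{\lambda_0})$ then shows that (E1) fails with probability at most $C/d$.

For (E3), inequality (8) gives $\mathbb E\|N^\top a_1N-(d/4)I\|_F^2\le Cd$. Also $\mathbb E\|a_1^{1/2}FB\|_F^2\le ld/(4s)$. Outside an event of probability $C/d$, we therefore have $N^\top a_1N\succeq(d/8)I$ and $\|a_1^{1/2}FB\|^2\le d/32$. The triangle inequality gives (E3), and (13) follows.

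### Step 2. Locating $\hat\lambda$

For $\lambda\ge\lambda_0$ we have $D_\lambda=QD_{\lambda_0}Q$ with the contraction $Q=(a_\lambda a_0^{-1})^{1/2}$. Under (E1), identity (11) therefore gives
$$\tfrac{2}{3k}a_\lambda\preceq M_\lambda\preceq\tfrac2ka_\lambda,\qquad\|D_\lambda\|\le\tfrac12,\qquad\|D_\lambda\|_F\le\|D_{\lambda_0}\|_F.\tag{14}$$

The matrix $XX^\top-V\tilde F\tilde F^\top V$ is positive semidefinite of rank at most $l$. By eigenvalue interlacing,
$$0\le\operatorname{tr}A(A+\lambda)^{-1}-\operatorname{tr}\tilde F^\top M_\lambda\tilde F\le l.$$
Also $k^{-1}\operatorname{tr}\tilde F^\top a_\lambda\tilde F=\operatorname{tr}a_\lambda+\operatorname{tr}D_\lambda$. By (14) and (E2), the decreasing function $\operatorname{tr}A(A+\lambda)^{-1}$ is thus at least $4d/3$ at $\lambda_0$, and at most $3d/4+l<d$ at $\lambda_1$. Hence $\lambda_0<\hat\lambda<\lambda_1$ on $\Omega$.

From now on we work on $\Omega$, set $\lambda=\hat\lambda$, and drop the subscript $\lambda$. Write $\mathbb E'[\cdot]=\mathbb E[\,\cdot\,1_\Omega]$. The vector $f$ is independent of $\Omega$, of $\hat\lambda$, and of all the matrices below.

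### Step 3. Resolvent estimates

Define
$$T=(A+\lambda)^{-1}X^\top V,\qquad H=\lambda(A+\lambda)^{-1}P,\qquad\Gamma=S+G^\top MG.$$
For $h\in\mathbb R^n$ and $c\in\mathbb R^l$, the vector $Th+Hc$ minimises
$$\lambda^{-1}\|V(h-Zx)\|^2+\|x\|^2-2c^\top P^\top x.$$
Write $x=B\vartheta+x_\perp$, where $\vartheta=P^\top x$ and $U^\top x_\perp=0$. For fixed $\vartheta$, the minimum is attained at $x_\perp=\tilde F^\top M(h-G\vartheta)$, with value
$$(h-G\vartheta)^\top M(h-G\vartheta)+\vartheta^\top S\vartheta-2c^\top\vartheta.$$
Minimising over $\vartheta$ shows that
$$P^\top T=\Gamma^{-1}G^\top M,\qquad P^\top H=\Gamma^{-1},\qquad\operatorname{rank}(T-\tilde F^\top M)\le l.\tag{15}$$

By (14) and (E3), $\|\Gamma^{-1}\|\le48k/d$. Since $\Gamma^{-1}=P^\top\lambda(A+\lambda)^{-1}P$, spectral calculus gives, for every $L>0$,
$$\|H\|_F^2\le\operatorname{tr}\Gamma^{-1}\le\frac{Ck}{d},\qquad\|\Pi_{>L\lambda}H\|_F^2\le\frac{\operatorname{tr}\Gamma^{-1}}{1+L}\le\frac{Ck}{dL}.\tag{16}$$

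We also have $T=Z^\top(ZZ^\top+\lambda W^{-1})^{-1}$ and $ZZ^\top\succeq\tilde F\tilde F^\top$. Consequently
$$T^\top T\preceq M\preceq2a_0/k\preceq(2/k)I.\tag{17}$$

We next prove
$$\mathbb E'\|T\|_F^2\le C(1+d_2)/k,\qquad\mathbb E'\|MG\|_F^2\le C(1+d_2)/k^2.\tag{18}$$

By (11) and (14),
$$\|\tilde F^\top M\|_F^2=k\operatorname{tr}M^2+\frac1k\operatorname{tr}\big[a(I+D)^{-1}D(I+D)^{-1}\big]\le\frac{4d_2+4\sqrt{d_2}\,\|D_{\lambda_0}\|_F}{k}.$$
Both $T$ and $\tilde F^\top M$ have squared operator norm at most $2/k$, and their difference has rank at most $l$. With (13), this proves the first bound in (18).

For the second bound, (17) gives $\mathbb E'\|MFB\|_F^2\le Cd/(k^2s)\le C/k^2$. Since $\hat\lambda$ depends on $N$, we bound $M_\lambda N$ uniformly in $\lambda$ by chaining.

Condition on an $F$ satisfying (E1). The function $\varphi(\lambda)=\operatorname{tr}M_\lambda^2$ decreases continuously and strictly to zero, and $\varphi(\lambda_0)\le4d_2/k^2$. For $\lambda<\lambda'$, the ordering $M_\lambda\succeq M_{\lambda'}\succeq0$ implies $\|M_\lambda-M_{\lambda'}\|_F^2\le\varphi(\lambda)-\varphi(\lambda')$. By (7),
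$$\mathbb E_N\|(M_\lambda-M_{\lambda'})N\|_F^4\le C\{\varphi(\lambda)-\varphi(\lambda')\}^2.$$
Parametrise the continuous process $M_\lambda N$ by $\varphi\in[0,\varphi(\lambda_0)]$, so that it starts at zero. The largest of its $2^j$ dyadic increments at level $j$ has $L^4$ norm at most $C2^{-j/4}\varphi(\lambda_0)^{1/2}$. Summing over $j$ gives
$$\mathbb E_N\sup_{\lambda\ge\lambda_0}\|M_\lambda N\|_F^2\le Cd_2/k^2,$$
which completes the proof of (18).

### Step 4. Proof of (b)

Put $h=-FBq$, so that $Nq=ZBq+h=Gq+h$. By (17), $\mathbb E'h^\top Mh\le8d\sigma^2/(ks)$. The ridge solution is
$$x^\lambda=g+\eta Tf,\qquad g=A(A+\lambda)^{-1}Bq+Th,$$
where $g$ depends only on $(N,F)$. Using $\|Bq\|^2\le\sigma^2/s$, (17) and (18), we obtain
$$\mathbb E'\|g\|^2\le C\sigma^2\kappa/k,\qquad\mathbb E'\|x^\lambda\|^2\le C\sigma^2(\kappa+d_2)/k.\tag{19}$$

By (15),
$$P^\top x^\lambda-q=-\Gamma^{-1}Sq+\Gamma^{-1}G^\top Mh+\eta\Gamma^{-1}G^\top Mf.$$
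We bound the three terms in turn.

* The first has squared norm at most $C\sigma^2\kappa^2/d^2$.
* The second has squared norm at most $\|\Gamma^{-1}\|h^\top Mh$, whose expectation on $\Omega$ is at most $C\sigma^2/s\le C\sigma^2\kappa/d^2$.
* The third has expected squared norm on $\Omega$ at most $C\sigma^2(1+d_2)/d^2$, by (18).

Together with (19), this gives
$$\mathbb E'\mathcal L(x^\lambda)\le C\sigma^2(\kappa^2+d_2)/d^2.\tag{20}$$

By (3), $\tilde x-x^\lambda=\lambda(A+\lambda)^{-1}v$ for some $v$ with $\|v\|\le\|\tilde x\|/d$. Hence $\|\tilde x\|\le2\|x^\lambda\|$ and
$$\|P^\top(\tilde x-x^\lambda)\|^2=\|H^\top v\|^2\le Ck\|x^\lambda\|^2/d^3.$$
By (19), the bound (20) therefore holds for $\tilde x$ too. Now (2) and (12) prove (b).

### Step 5. Proof of (a)

Since $\kappa\le d$ and $d_2\le4d$, Lemma 4(iv) and (19) give
$$\mathbb E'\big[\|x_J\|^2+\delta^2/\lambda^2\big]\le C\sigma^2d/k.\tag{21}$$
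In view of (20), it remains to bound
$$P^\top(x_J-x^\lambda)=H^\top w_J,\qquad w_J=x_J-r_J/\lambda.$$
We split the spectrum of $A$ at $L\lambda$, with $L$ to be chosen.

*Above $L\lambda$.* Apply Lemma 4(i) to each column of $\Pi_{>L\lambda}H$. With (16) and (21), this gives
$$\mathbb E'\|H^\top\Pi_{>L\lambda}w_J\|^2\le\frac{Ck}{dL}\cdot\frac{\sigma^2d}{k}=\frac{C\sigma^2}{L}.\tag{22}$$

*Below $L\lambda$.* We have $w_J=\psi(A/\lambda)x^\lambda$, where
$$\psi(z)=(1+z)\Big\{\frac{1-R_J(\lambda z)}{z}-R_J(\lambda z)\Big\}.$$
This polynomial depends on $f$ and $J$, but its coefficients obey deterministic bounds. Indeed $\lambda t_J\le1$, so the product formula for $R_J$ gives $|R_J(\lambda z)-1|\le e^{|z|}-1$ for complex $z$. Thus $|\psi(z)|\le2e^{2|z|}$. By Cauchy's estimate on $|z|=2L$, the $i$-th coefficient of $\psi$ has modulus at most $2e^{4L}(2L)^{-i}$.

Put $Q_i=\Pi_{\le L\lambda}(A/(L\lambda))^i$. Then
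$$\|H^\top\Pi_{\le L\lambda}w_J\|\le2e^{4L}\sum_{i\ge0}2^{-i}\|H^\top Q_i(g+\eta Tf)\|.$$
Each $Q_i$ is a contraction independent of $f$. Integrating over $f$ first, and using (16), (17) and (19),
$$\mathbb E'\|H^\top Q_i(g+\eta Tf)\|^2\le\mathbb E'\big[\|H\|_F^2(\|g\|^2+\eta^2\|T\|^2)\big]\le C\sigma^2\kappa/d.$$
Minkowski's inequality gives
$$\mathbb E'\|H^\top\Pi_{\le L\lambda}w_J\|^2\le C\sigma^2e^{8L}\kappa/d.\tag{23}$$

Choose $L=\frac1{16}\log(d/\kappa)$. Combining (20)–(23),
$$\mathbb E'\mathcal L(x_J)\le C\sigma^2\Big\{\frac1{\log(d/\kappa)}+\sqrt{\kappa/d}\Big\}\le\frac{C\sigma^2}{\log(d/\kappa)}.$$
By (2), this proves (a). ∎

## 6. Proof of Theorem 3

**The case $n<\sqrt k$.** Here it suffices to obtain the rate $1/n$. Take $V=I$, a fixed $P$ with $\|P\|^2=k$, and $q\in\{0,n^{-1/2}\}$. Even if $N$ is observed, the Kullback–Leibler divergence between the two laws is $1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. The two targets satisfy
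$$\|\Sigma^{1/2}(\beta-\beta')\|^2=\frac{k}{(k+1)n}\ge\frac1{2n}.$$
Under one of the two laws, therefore, $\mathcal R(\hat x)\ge1/(8n)$ with probability at least $1/4$.

**The case $n\ge\sqrt k$.** Here it suffices to obtain the rate $k^{-1/2}$. Put $m=\lfloor\sqrt k\rfloor$, and give $p=(P^\top,q)^\top$ the prior $N(0,I_{k+1})$. Given $p$, the rows $z_t$ of $\mathbf Z=V^{-1}[X\ y]$ are i.i.d. $N(0,I+pp^\top)$.

Let $\zeta_t$ be the component of $z_t$ orthogonal to $z_1,\dots,z_{t-1}$, and let $\mathbf Z^\circ$ have rows $\zeta_t$. Then $\mathbf Z=L\mathbf Z^\circ$ for a unit lower triangular matrix $L$.

*Step 1: unknown dependence can hide everything except $\mathbf Z^\circ$.* This is an invariance argument of Hunt–Stein type. Let $\Theta$ be an independent unit lower triangular matrix with independent entries $\Theta_{tj}\sim N(0,\tau^{2(n-j)})$ for $t>j$. For fixed $L$,
$$(\Theta L)_{tj}=\Theta_{tj}+\sum_{j<i\le t}\Theta_{ti}L_{ij}.$$
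In the standardised coordinates $\Theta_{tj}/\tau^{n-j}$, the map $\Theta\mapsto\Theta L$ is affine and tends to the identity as $\tau\to\infty$. So the total variation distance between the laws of $\Theta L$ and $\Theta$ tends to zero. By dominated convergence,
$$d_{\rm TV}\big((p,\Theta\mathbf Z),(p,\Theta\mathbf Z^\circ)\big)\to0.\tag{24}$$

For fixed $(p,\Theta)$, Gaussian rotation invariance shows that $\Theta\mathbf Z$ follows model (1) with $V=(\Theta\Theta^\top)^{1/2}$. In Steps 2 and 3 we apply the estimator to $\Theta\mathbf Z^\circ$. It is then a randomised function of $\mathbf Z^\circ$.

*Step 2: sign symmetry of the posterior.* For $t\le\min(n,k+1)$, put $v_t=\zeta_t/\|\zeta_t\|$ and $\pi_t=\langle p,v_t\rangle$. Let $p_t$ be the projection of $p$ onto $\{v_1,\dots,v_{t-1}\}^\perp$, and put
$$h_t=\|p_t\|^2=\|p\|^2-\sum_{j<t}\pi_j^2.$$
Given $p$ and the past, $\zeta_t$ is centred Gaussian on that subspace, with covariance $I+p_tp_t^\top$. The likelihood of $\mathbf Z^\circ$, relative to its law at $p=0$, is therefore
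$$\prod_t(1+h_t)^{-1/2}\exp\Big\{\frac{\|\zeta_t\|^2\pi_t^2}{2(1+h_t)}\Big\}.$$
Both this likelihood and the prior are invariant under changing the sign of any $\pi_t$.

Condition on $\mathbf Z^\circ$, on $\hat x$, on $|\pi_1|,\dots,|\pi_m|$ and on $p_{m+1}$. The signs of $\pi_1,\dots,\pi_m$ are then independent and uniform.

Let $w=(\hat x^\top,-1)^\top$ and $w_t=\langle w,v_t\rangle$, and let $e_t$ be the last coordinate of $v_t$. By Bessel's inequality,
$$\mathcal L(\hat x)\ge\sum_{t\le m}(w_t+e_t)^2+\Big(\langle p_{m+1},w\rangle+\sum_{t\le m}\pi_tw_t\Big)^2.$$
The last bracket is a constant plus a Rademacher sum. Its conditional second moment is at least $\sum_{t\le m}\pi_t^2w_t^2$, and its fourth moment is at most three times the square of its second moment. By the Paley–Zygmund inequality, with conditional probability at least $1/12$,
$$\mathcal L(\hat x)\ge\frac12\sum_{t\le m}\{(w_t+e_t)^2+\pi_t^2w_t^2\}\ge\frac\Xi2,\qquad\Xi:=\sum_{t\le m}e_t^2\frac{\pi_t^2}{1+\pi_t^2}.\tag{25}$$
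The second inequality follows by minimising over each $w_t$.

*Step 3: $\Xi$ has order $k^{-1/2}$.* The component of $\zeta_t$ along $p_t$ is $\sqrt{1+h_t}\,g_t$, and the remainder has squared length $\chi_t$. Here $g_t\sim N(0,1)$ and $\chi_t\sim\chi^2_{k+1-t}$ are independent of each other, of $p$, and of the past. Hence
$$\frac1{\pi_t^2}=\frac1{h_t}+\frac{\chi_t}{h_t(1+h_t)g_t^2},\qquad1+\frac1{h_{t+1}}=\Big(1+\frac1{h_t}\Big)\Big(1+\frac{g_t^2}{\chi_t}\Big).$$
Since $h_1\sim\chi^2_{k+1}$ and $\mathbb E(1/\chi_j^2)=1/(j-2)$, the expectations telescope:
$$\mathbb Eh_t^{-1}=\frac t{k-t}\le\frac2{\sqrt k},\qquad t\le m.$$
The events $h_t\ge\sqrt k/4$, $\chi_t\le2k$ and $g_t^2\ge1$ are independent, with probabilities at least $1/2$, $1/2$ and $0.3$. On their intersection, $\pi_t^{-2}\le36$. So $\mathbb E[\pi_t^2/(1+\pi_t^2)]$ is bounded below by an absolute constant $c_1>0$.

By joint rotation invariance, each $v_t$ is uniform on the sphere and independent of $\pi_t$. It follows that
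$$\mathbb E\Xi\ge\frac{c_1m}{k+1},\qquad\mathbb E\Xi^2\le\mathbb E\Big(\sum_{t\le m}e_t^2\Big)^2\le\frac{3m^2}{(k+1)^2}.$$
The variable $\Xi$ is determined by the conditioning in Step 2. Applying Paley–Zygmund to $\Xi$ and combining with (25) gives absolute constants $c_2,c_3>0$ such that
$$\mathbb P\{\mathcal L(\hat x)\ge c_2k^{-1/2}\}\ge c_3.$$

*Step 4: conclusion.* Choose $\tau$ so that the distance in (24) is below $c_3/4$. Choose $C_0\ge1$ and $k_0$ so that, for $k\ge k_0$, the prior puts mass less than $c_3/4$ outside the class in the theorem. Then some $(V,P,q)$ in that class satisfies
$$\mathbb P\{\mathcal L(\hat x)\ge c_2k^{-1/2}\}\ge c_3/2.$$
On the class, $\min\mathcal L=q^2/(1+\|P\|^2)\le2C_0^2/k$. After increasing $k_0$, this is at most $c_2k^{-1/2}/2$, and (2) completes the proof. ∎
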